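\documentclass[12pt]{amsart}
\usepackage[textwidth=410pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
\newcommand\e{\varepsilon}
\newcommand\dbar{\overline\partial}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\To{\longrightarrow}

\begin{document}
\title[Hyperbolic almost complex structures on surfaces]
{Hyperbolic almost complex structures on canonically polarised surfaces}
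\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every surface with ample canonical class and $K^2\ge2$ is a
$C^\infty$ limit of Kobayashi hyperbolic almost complex manifolds. So its
symplectic structure never forces entire curves to exist, even when all of
its complex deformations contain them.

By the recent solution of the Green-Griffiths-Lang conjecture for surfaces,
the entire curves lie in finitely many closed curves. We destroy these one
at a time, and use a negatively curved pseudometric to prove that no
transcendental curves appear in their place.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed 4-manifold with an almost complex structure $J$, and let
$K=-c_1(S,J)$ be its canonical class. An \emph{entire curve} is a nonconstant
$J$-holomorphic map
$$
f\colon\C\To S.
$$
By \cite{Br,KO}, $J$ is Kobayashi hyperbolic if and only if there are none.

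A symplectic form can force entire curves to exist. Bangert \cite{Ba} found
one for \emph{every} $J$ tamed by a linear symplectic form on a torus, and
Gromov \cite{Gr} proposed a general study of this phenomenon. Symplectic
manifolds with this property are called \emph{non-hyperbolic} \cite{Ca,Ng}.

Can a surface with ample canonical class be non-hyperbolic in this sense? Its
rational and elliptic curves have negative expected dimension, so they
disappear for generic $J$. But this uses the Fredholm theory of closed curves,
and says nothing about maps from $\C$. We show that the answer is no as soon
as $K^2\ge2$.

\begin{theorem}\label{main}
Let $S$ be a smooth complex projective surface with $K$ ample and $K^2\ge2$.
Then its complex structure is a $C^\infty$ limit of Kobayashi hyperbolic
almost complex structures.
\end{theorem}

Since taming is an open condition we get the following.

\begin{corollary}
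Every K\"ahler form on such a surface tames an almost complex structure with
no entire curves.
\end{corollary}

In general one has to leave the integrable structures to achieve this.

\begin{example}
Let $A$ be a very ample line bundle on a curve $B$ of genus $\ge2$, and let
$S$ be the double cover of $B\times\PP^1$ branched over a smooth divisor of
$A^2\boxtimes\O(6)$. Theorem \ref{main} applies to $S$. The genus 2 fibration
$S\to B$ survives in every complex deformation \cite{Cat}, and the Euler
characteristic forces it to have singular fibres. Their components are
rational or elliptic, so no complex deformation of $S$ is hyperbolic.
\end{example}

Our input from algebraic geometry is the Green-Griffiths-Lang conjecture for
surfaces. For $c_1^2>c_2$ this is due to Bogomolov and McQuillan
\cite{Bo,McQ}. The general case is Theorem 1.1 of the recent preprint
\cite{EC}.

\begin{theorem}[\cite{EC}]\label{GGL}
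A smooth projective surface of general type contains only finitely many
rational and elliptic curves, and every entire curve lies in one of them.
\end{theorem}

What we prove is the next result, which does not depend on Theorem \ref{GGL}.

\begin{theorem}\label{remove}
Let $(S,J)$ be a closed almost complex 4-manifold, and let $Z\subset S$ be a
compact reduced $J$-holomorphic curve near which $J$ is integrable. Suppose
that every entire curve lies in $Z$, and that every irreducible component $C$
of $Z$ satisfies
\begin{equation}\label{star}
K\cdot C\ge2\qquad\text{or}\qquad K\cdot C=1,\ \ C^2<0.
\end{equation}
Then $J$ is a $C^\infty$ limit of Kobayashi hyperbolic almost complex
structures.
\end{theorem}

There is no restriction on the singularities of $Z$, and it may support an
ample divisor. The danger is that after perturbing $J$ a new entire curve
shadows $Z$, passing from branch to branch through infinitely many small
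necks. To rule this out we build a pseudometric of negative curvature near
$Z$, uniformly in the perturbation. Roughly speaking it is a metric on the
logarithmic tangent bundle of $Z$ multiplied by the equation of $Z$, so its
curvature is governed by
$$
(K+Z)-Z\ =\ K.
$$
We then show that a component $C$ can be destroyed at the cost of lowering
$K\cdot C$ by exactly 1 in this count. This deals with $K\cdot C\ge2$. The
curves of degree one need extra positivity, which comes from $C^2<0$.

\begin{remark}
The proof also covers ample $K$ with $K^2=1$, unless $S$ contains a rational
or elliptic curve with $K\cdot C=C^2=1$. We do not settle that case. Nor do we
treat minimal surfaces with $(-2)$-curves, except of course for those which
are limits of the surfaces in Theorem \ref{main}.
\end{remark}

\noindent\textbf{Relations to older work.} Bangert's theorem has been extended
to various products and bundles by Cattalani \cite{Ca} and Nguyen \cite{Ng}.
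In the other direction, negative curvature of the homotopy type makes
\emph{all} compatible $J$ hyperbolic \cite{CY}, and hypersurfaces of high
degree have hyperbolic complex deformations; see \cite{Mo} for a proof by
symplectic methods. Theorem \ref{main} needs neither a fundamental group nor
any moduli. Non-integrable perturbations were used by Lee-Parker \cite{LP} to
remove \emph{closed} curves from surfaces with a holomorphic 2-form.

Our tools are classical. Supporting metrics go back to Ahlfors \cite{Ah},
negatively curved metrics in a neighbourhood of a curve to Grauert-Reckziegel
\cite{GR}, and the reparameterisation to Brody \cite{Br}. The way we gain
curvature transverse to $Z$ is modelled on Carlson-Griffiths \cite{CG}, and
the count $(K+Z)-Z$ is a pointwise relative of the logarithmic form of
McQuillan's tautological inequality \cite{McQ}.\medskip

\noindent\textbf{Plan.} Section \ref{reglue} defines two explicit
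perturbations of $J$. In Section \ref{weights} we state a numerical criterion
for them to create no new entire curves, and reduce it to the normal crossings
case. The pseudometric is built in Section \ref{metric} and used in Section
\ref{brody} to prove the criterion. Section \ref{genus1} collects what we need
about curves of arithmetic genus one, and Section \ref{final} deduces Theorems
\ref{remove} and \ref{main}.\medskip

\noindent\textbf{Notation.} We fix a $J$-Hermitian metric $|\cdot|$ on $S$,
and identify a real $(1,1)$-form $\gamma$ with the quadratic form
$\gamma(v,Jv)$. The canonical section of $\O(D)$ is $s_D$. We normalise $d^c$
so that $-dd^c\log|s_D|^2$ is the first Chern form away from $D$. Given an
almost complex structure $J_\e$, the Levi form of a function is
$$
\cL\varphi(v)\ :=\ dd^c_{J_\e}\varphi\,(v,J_\e v).
$$
If $f$ is a $J_\e$-holomorphic disc and $f'=\partial f/\partial(\mathrm{Re}\,z)$
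then $\Delta(\varphi\circ f)=\cL\varphi(f')$, where $\Delta$ is $1/4\pi$ times
the usual Laplacian. The letter $c$ denotes a positive constant which may
change from line to line. Both $c$ and the constants implicit in $\lesssim$
are independent of $\e$.

\section{Regluing}\label{reglue}

Until Section \ref{final} we assume only that $Z\subset(S,J)$ is a compact
reduced curve near which $J$ is integrable. Fix a component $C$ and a point
$p\in C$ at which $Z$ is smooth. Choose a holomorphic chart
$$
P=\big\{|x|,|y|<4\big\},\qquad Z\cap P=\{y=0\},
$$
centred at $p$ and extending to a neighbourhood of its closure. Let $\eta(x)$
be a smooth function which is $0$ for $|x|\le1$ and $1/x$ for $|x|\ge2$. Let
$\varrho(y)$ be a cutoff which is $1$ for $|y|\le1$ and $0$ for $|y|\ge2$.

For $\e$ in a small disc $\DD$ we define $J_\e$ on $P$ by taking its
$(1,0)$-forms to be spanned by $dx$ and one of the following two forms:
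$$
\begin{array}{lll}
\text{the \emph{pole}:}&\quad dy-\e\varrho\,\dbar\eta,&\qquad y_\e:=y-\e\eta,\\[3pt]
\text{the \emph{twist}:}&\quad dy+\e\varrho\,y\,\dbar\eta,&\qquad y_\e:=e^{\e\eta}y.
\end{array}
$$
This agrees with $J$ outside $P':=\{|x|,|y|\le2\}$, so it extends to $S$, and
$J_\e\to J$ in $C^\infty$ as $\e\to0$. Where $|y|<1$ the functions $(x,y_\e)$
are $J_\e$-holomorphic coordinates. Thus all the $J_\e$ are integrable on a
fixed neighbourhood $U$ of $Z$, and
$$
\cU\ :=\ U\times\DD
$$
is a complex 3-fold. It has coordinates $(x,y_\e,\e)$ over $P$, and is a
product away from $P'$.

The divisor $(C\setminus P')\times\DD$ extends to a divisor $\cC\subset\cU$.
For the twist its equation over $P$ is $y_\e=0$. For the pole it is
\begin{equation}\label{poleeq}
xy_\e+\e\ =\ 0,
\end{equation}
because the left hand side equals $xy$ when $|x|\ge2$. So the central fibre of
$\cC$ is $C+F$, where
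$$
F:=\{x=0\}\ \text{ for the pole},\qquad F:=0\ \text{ for the twist}.
$$
That is, the pole cuts $C$ open and sends its end off along the transverse
disc $F$. We let $Z'$ denote the part of $Z$ which survives. This is the union
of the components other than $C$ for the pole, and all of $Z$ for the twist.

\begin{lemma}\label{negative}
Suppose that $C$ is smooth, and that either $C^2\le-2$, or $C$ is elliptic
with $C^2=-1$ and $\O_C(-C)\not\cong\O_C(p)$. Then for the pole, the conormal
bundle of $C\times\{0\}\subset\cU$ is ample.
\end{lemma}

\begin{proof}
Let $V$ be the normal bundle. By \eqref{poleeq}, $\cC$ is a smooth surface on
which $\e$ has divisor $C+F$. So $C$ has self-intersection $-1$ in $\cC$,
while $\O(\cC)|_C$ has degree $C^2+1$. If $C^2\le-2$ this makes $V^*$ an
extension of ample line bundles.

In the elliptic case consider
\begin{equation}\label{ext}
0\To\O_C(C)\To V\stackrel{d\e}\To\O_C\To0.
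\end{equation}
For $|x|\ge2$ we have $dy_\e=dy-d\e/x$ along $C\times\{0\}$. A splitting of
\eqref{ext} is therefore a meromorphic section of $\O_C(C)$ whose only
singularity is the principal part $1/x$ at $p$. This would give
$\O_C(C)\cong\O_C(-p)$, so \eqref{ext} does not split. It follows that $V$ and
all its line subbundles have negative degree, so $V^*$ is ample by \cite{Ha}.
\end{proof}

\section{Weights}\label{weights}

A \emph{weight} is a family of continuous functions
$R_\e\colon S\to[0,\infty)$, for small $\e\ne0$, together with a smooth real
$(1,1)$-form $\gamma$, such that
\begin{itemize}
\item the $R_\e$ are uniformly bounded, and on each compact subset of
$S\setminus Z$ they are uniformly bounded away from $0$ for small $\e$;
\item where $R_\e>0$ it is smooth and satisfies
$\cL\log R_\e\ge\gamma-o(1)|\cdot|^2$, uniformly as $\e\to0$.
\end{itemize}
The \emph{degree} of the weight on a component $D$ of $Z$ is
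$\deg_DR:=\int_D\gamma$. Products and positive powers of weights are weights.

\begin{example}\label{divweight}
Let $E$ be an effective divisor supported on $Z$ which is the central fibre of
a divisor $\cE$ defined near $E\times\{0\}\subset\cU$. Choose a metric on
$\O(\cE)$ for which $|s_\cE|=1$ outside a small neighbourhood of $E$. Then
$|s_\cE|^2$, extended by 1, is a weight of degree $-E\cdot D$ on $D$.
\end{example}

\begin{lemma}\label{posweight}
In the situation of Lemma \ref{negative} there is a nowhere zero weight $Q_\e$
with $\cL\log Q_\e\ge c\,|\cdot|^2$ on a fixed neighbourhood of $C$. In
particular we can take $\deg_CQ>0$.
\end{lemma}

\begin{proof}
Blow up $C\times\{0\}\subset\cU$, with exceptional divisor $E$. Since
$\O_E(-E)$ is ample, $\O(E)$ has a metric whose curvature is negative on $TE$.
After multiplying it by $\exp(\Lambda|s_E|^2)$ with $\Lambda\gg0$, its
curvature is negative definite on a neighbourhood of $E$. There
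$u:=\log|s_E|^2$ has Levi form bounded below by a K\"ahler form on the blow
up, and so by $c\,|\cdot|^2$ on each fibre $\e\ne0$. Set $Q=e^{\theta u}$,
where $\theta$ is a cutoff on $S$ equal to 1 near $C$. Away from $C$ the
functions $\log Q_\e$ converge smoothly, so their Levi forms are bounded.
\end{proof}

Our main technical result is the following.

\begin{proposition}\label{criterion}
Suppose that every entire curve of $J$ lies in $Z$, and that $R$ is a weight
such that
\begin{equation}\label{degree}
(K-F)\cdot D+\deg_DR\ >\ 0
\end{equation}
for every component $D$ of $Z$. Then for all sufficiently small $\e\ne0$,
every entire curve of $J_\e$ lies in $Z'\cup\{R_\e=0\}$.
\end{proposition}

\begin{lemma}\label{snc}
It is enough to prove Proposition \ref{criterion} when $Z$ has simple normal
crossings and $C^2\le-2$.
\end{lemma}

\begin{proof}
Choose a sequence of blow ups $\pi\colon\widetilde S\to S$, over points of
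$Z\setminus\overline P$, after which the reduced total transform
$\widetilde Z$ and the strict transform of $C$ have these properties. The
$J_\e$ lift to $\widetilde S$, and the entire curves of $J$ on $\widetilde S$
lie in $\widetilde Z$.

Write $K_{\widetilde S}=\pi^*K+A$ with $A$ effective and exceptional, and pick
an effective exceptional divisor $E$ which has negative degree on every
exceptional curve. Use the weight
$$
\pi^*R\cdot|s_A|^2\,|s_E|^{2b}.
$$
On an exceptional curve $D$ the left hand side of \eqref{degree} is
$-bE\cdot D>0$. On a strict transform it differs from its value on $S$ by
$O(b)$. So \eqref{degree} holds for small $b>0$.

An entire curve of $J_\e$ in $S$ lifts to $\widetilde S$. By the Proposition
on $\widetilde S$, it lies in the union of the closed set $Z'\cup\{R_\e=0\}$
and the finitely many blown up points. These points have discrete preimage in
$\C$, so they can be omitted.
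\end{proof}

\section{The pseudometric}\label{metric}

In this Section and the next we make the assumptions of Proposition
\ref{criterion} and Lemma \ref{snc}. A statement holds \emph{near $Z$} if it
holds at all points close enough to $Z$ for all small enough $\e\ne0$. The
symbol $o(1)$ now refers to the limit in which both $\e$ and the distance to
$Z$ tend to zero.

By a \emph{pseudometric} we mean a continuous function $G\ge0$ on tangent
vectors with $G(\lambda v)=|\lambda|^2G(v)$, where $\lambda\in\C$ acts through
$J_\e$. We write
\begin{equation}\label{support}
\cL\log G\ \ge\ \psi
\end{equation}
to mean the following. For any $J_\e$-holomorphic disc $f$ and any $z$ with
$G(f'(z))>0$, there is a smooth function $\phi\le\log G(f')$ near $z$, with
equality at $z$, such that $\Delta\phi(z)\ge\psi(f'(z))$. To check
\eqref{support} for a maximum of several terms we need only look at a term
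which attains the maximum.

\subsection{Charts}
Let $\cZ\subset\cU$ be the sum of $\cC$ and the divisors $D\times\DD$ for
$D\ne C$. Its central fibre is $Z+F$. Fix a metric on $\O(\cZ)$, with first
Chern form $\Theta$ on the central fibre, and put $\sigma:=|s_\cZ|^2$. Then
$$
\sigma=o(1),\qquad\cL\log\sigma\ =\ -\Theta+o(1)|\cdot|^2
\quad\text{where }\sigma>0.
$$

Cover $Z$ by finitely many charts $P_a$ with $J_\e$-holomorphic coordinates
$(x,y)$, defined beyond $\overline P_a$, in which $\cZ$ has equation
$$
s_a=y,\qquad s_a=xy\qquad\text{or}\qquad s_a=xy+\e.
$$
We call these charts \emph{smooth}, \emph{nodal} and \emph{polar}. One chart
is a thin neighbourhood of $\{|x|<3,\,y=0\}\subset P$ with the coordinates
$(x,y_\e)$, whose subscript we now drop. For the pole it is the only polar
chart, and for the twist it is smooth. The other charts do not depend on $\e$,
and their closures miss $P'$. We arrange that each node of $Z$ lies in the
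closure of only one chart.

Choose smooth functions $\theta_a\colon S\to[0,1]$ with compact support in
$P_a$ such that the interiors of the sets $\{\theta_a=1\}$ cover $Z$.

\subsection{Tangential and normal terms}
Let $D$ be a component of $Z$, containing $n_D$ nodes. In any chart which
meets $D$ we name the coordinates so that $D=\{y=0\}$ when $\e=0$. For
$\kappa\in(0,1)$ consider singular metrics on $D$ of the local form
$$
\mu_D\ =\ \begin{cases}
e^{w(x)}|x|^{2\kappa-2}|dx|^2&\text{in nodal charts},\\
e^{w(x)}|dx|^2&\text{in the other charts},
\end{cases}
$$
with $w$ smooth. The forms $dd^cw$ patch to a smooth form on $D$ of degree
$\deg K_D+(1-\kappa)n_D$, and every form of this degree occurs. By adjunction,
$$
\int_D\big(dd^cw-\Theta+\gamma\big)\ =\ (K-F)\cdot D+\deg_DR-\kappa n_D.
$$
By \eqref{degree} we can fix $\kappa$ so that this is positive for all $D$.
We then choose $\mu_D$ to make the integrand positive at every point of $D$.

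Along $D$ the Levi form of $|s_D|^2$ is semipositive with kernel $TD$. So we
can fix $\Lambda_1\gg0$, and then a small $\delta>0$, such that for $\e=0$
\begin{equation}\label{positive}
\cL\big(w(x)+\Lambda_1|s_D|^2+\delta\theta_a\big)-\Theta+\gamma\ >\ 0
\quad\text{on }TS\big|_{D\cap\overline P_a}.
\end{equation}
We extend $\mu_D$ to $P_a$ by the same formula in $x$, and call the result
$\mu_{a,D}$. Setting $\beta:=\kappa/2$, define
\begin{align*}
T_{a,D}\ &:=\ \sigma\,\mu_{a,D}\,\exp\big(\Lambda_1|s_D|^2+\delta\theta_a\big),\\
N_a\ &:=\ |s_a|^{2\beta}\,|ds_a|^2\exp(\Lambda_2\theta_a).
\end{align*}
In the polar chart we multiply $N_a$ by the further factor
$\exp(\Lambda_3|y|^2)=1+o(1)$. The constants $\Lambda_2,\Lambda_3$ will be
fixed below, in that order.

These are pseudometrics on $P_a$. They are continuous at the nodes because
there $\sigma|x|^{2\kappa-2}$ is comparable to $|x|^{2\kappa}|y|^2$. A nodal
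chart carries two tangential terms, one for each branch. Let
$$
H\ :=\ \max\big\{T_{a,D},\,N_a\big\}
$$
be the maximum of all the terms defined at a given point. From the formulae,
\begin{equation}\label{Hbounds}
H\lesssim|\cdot|^2\ \text{ everywhere},\qquad
\sigma|\cdot|^2\lesssim H\ \text{ in smooth and nodal charts}.
\end{equation}

\begin{lemma}\label{glue}
For $\Lambda_2$ sufficiently large the following hold near $Z$.
\begin{enumerate}
\item If $T_{a,D}(v)=H(v)>0$ then the base point of $v$ has distance $o(1)$
from $D$.
\item $H$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) only has content in a nodal chart. Let $D'=\{x=0\}$ be the other
branch, and fix any $r>0$. Where $|y|\ge r$ we have $x=s_a/y$, so
$|dx|\lesssim|ds_a|+|s_a||dy|$. Therefore
\begin{equation}\label{far}
T_{a,D}^{1/2}\ \lesssim\ |x|^\kappa|dx|\ \lesssim\
|s_a|^{\kappa-\beta}N_a^{1/2}+|s_a|^\kappa\,T_{a,D'}^{1/2}.
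\end{equation}
Both coefficients are $o(1)$, which gives (1).

For (2) it is enough to show that the terms of $P_a$ can be left out of the
maximum at points where $\theta_a=0$. Such a point lies in a second chart
$P_b$ with $\theta_b=1$. So it is outside $P'$, at a definite distance from
the nodes, and close to a single component $D$. By \eqref{far} we need only
consider $T_{a,D}$ and $N_a$.

Let $x_a,x_b$ be the coordinates along $D$ in the two charts. Here
$(x_b,s_b)$ are holomorphic coordinates, $s_a/s_b$ is a unit, and $x_a$ is a
function of $x_b$ plus a holomorphic multiple of $s_b$. Hence
$$
\mu_{a,D}^{1/2}\ \le\ (1+o(1))\,\mu_{b,D}^{1/2}+M|ds_b|,\qquad
|ds_a|\ \le\ M\big(|ds_b|+|s_b||dx_b|\big)
$$
for a constant $M$ independent of $\Lambda_2$ and $\Lambda_3$. Since
$\theta_a=0$ and $\theta_b=1$ these give, after enlarging $M$,
\begin{align*}
T_{a,D}^{1/2}\ &\le\ \big(e^{-\delta/2}+o(1)\big)\,T_{b,D}^{1/2}
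+O\big(|s_b|^{1-\beta}\big)N_b^{1/2},\\
N_a^{1/2}\ &\le\ \big(Me^{-\Lambda_2/2}+o(1)\big)N_b^{1/2}
+O\big(|s_b|^\beta\big)\,T_{b,D}^{1/2}.
\end{align*}
Choose $\Lambda_2$ with $Me^{-\Lambda_2/2}<1$. Then near $Z$ both terms are at
most $\max(T_{b,D},N_b)$.
\end{proof}

\subsection{Curvature}
Put $\alpha:=\beta/2$. Since $\partial\log\sigma-ds_a/s_a$ is bounded, where
$\sigma>0$ we have
\begin{equation}\label{gain}
\cL(\sigma^\alpha)\ \ge\ c\,\sigma^\alpha\left|\frac{ds_a}{s_a}\right|^2
-o(1)|\cdot|^2.
\end{equation}

\begin{proposition}\label{curv}
For $\Lambda_3$ sufficiently large,
$\cL\log\big(R_\e\,e^{\sigma^\alpha}H\big)\ge c\,|\cdot|^2$ near $Z$.
\end{proposition}

\begin{proof}
Take a disc $f$ and a point at which $R_\e H(f')>0$, and consider a term
which attains the maximum there. Then $\sigma>0$ and the term is smooth along
$f$. Its factors $|x|,\,|dx|,\,|s_a|,\,|ds_a|$, where they occur, pull back to
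moduli of nonvanishing holomorphic functions. So they contribute nothing to
the Laplacian of the logarithm.

If the term is $T_{a,D}$, what remains is bounded below by the form
\eqref{positive} at our point, up to $o(1)|\cdot|^2$. By Lemma \ref{glue}(1)
the point has distance $o(1)$ from $D$, so the claim follows by continuity.

Now suppose the term is $N_a$. From $N_a\ge T_{a,D}$ we get
\begin{equation}\label{steep}
|dx|^2\ \lesssim\ \sigma^\beta\left|\frac{ds_a}{s_a}\right|^2
\end{equation}
on the vector $f'$. In a nodal chart the same holds for $dy$ by symmetry. In a
smooth chart it holds for $dy=s_a\cdot ds_a/s_a$ because $\beta<1$. So in
these charts \eqref{gain} contributes
$\big(c\,\sigma^{\alpha-\beta}-o(1)\big)|f'|^2$. As
$\sigma^{\alpha-\beta}\to\infty$, this outweighs the contributions of
$\log R_\e$ and $\Lambda_2\theta_a$, which are bounded below by a constant
times $|f'|^2$.

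In the polar chart we have \eqref{steep} only for $dx$, but there is the extra
factor $\exp(\Lambda_3|y|^2)$. The total is at least
$$
c\,\sigma^{\alpha-\beta}|dx|^2+\frac{\Lambda_3}\pi|dy|^2
-M'\big(|dx|^2+|dy|^2\big),
$$
with $M'$ independent of $\Lambda_3$. We take $\Lambda_3>\pi M'$.
\end{proof}

\section{Reparameterisation}\label{brody}

We first extend the pseudometric to the whole of $S$. Let $U_\rho$ denote the
$\rho$-neighbourhood of $Z$.

\begin{proposition}\label{global}
There are constants $\rho,c,M>0$ and, for all small $\e\ne0$, pseudometrics
$G_\e$ on $(S,J_\e)$ such that
\begin{enumerate}
\item $G_\e\le M|\cdot|^2$ everywhere, and $G_\e\ge c\,|\cdot|^2$ outside
$U_{\rho/2}$;
\item $G_\e(v)>0$ for all $v\ne0$ outside $Z'\cup\{R_\e=0\}$;
\item $\cL\log G_\e\ge c\,|\cdot|^2$ on $U_\rho$;
\item $\cL\log G_\e\ge c\,|\cdot|^2-MG_\e$ everywhere.
\end{enumerate}
\end{proposition}

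\begin{proof}
Let $g_\e(v)=|v|^2+|J_\e v|^2$. Where it is immersed, a $J_\e$-holomorphic
curve is conformal for $g_\e$, with mean curvature bounded in terms of
$\nabla J_\e$. By the Gauss equation its curvature is bounded above. That is,
$\cL\log g_\e$ is bounded below by a constant times $|\cdot|^2$, uniformly in
$\e$.

Let $\sigma'$ be the weight of Example \ref{divweight} for the divisor
$Z'\times\DD$. Let $Q_\e$ be the weight of Lemma \ref{posweight} for the pole,
and $1$ for the twist. Set
$$
B\ :=\ Q_\e^m\,(\sigma')^2\,g_\e.
$$
Then $\cL\log(R_\e B)$ is also bounded below by a constant times $|\cdot|^2$.
For the pole we fix $m$ so large that $\cL\log(R_\e B)\ge|\cdot|^2$ on a
neighbourhood $W$ of $C$. For the twist we take $W=\varnothing$.

Points near $Z$ and outside $W$ lie in smooth or nodal charts, and satisfy
$\sigma'\lesssim\sigma$. There \eqref{Hbounds} gives
$$
B\ \lesssim\ \sigma^2|\cdot|^2\ \lesssim\ \sigma H\ =\ o(1)H.
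$$
Fix $\rho$ so small that on $U_{3\rho}$, for small $\e$, Lemma \ref{glue} and
Proposition \ref{curv} hold and $B\le H/2$ outside $W$. Let $\vartheta\ge0$ be
a smooth function which is 0 on $U_\rho$ and a large constant outside
$U_{2\rho}$, and define
$$
G_\e\ :=\ R_\e\cdot\max\big(e^{\sigma^\alpha-\vartheta}H,\ B\big).
$$
Since $B\ge c\,|\cdot|^2$ outside $U_{\rho/2}$, we can choose the constant so
that the maximum is $B$ on $U_{3\rho}\setminus U_{2\rho}$. Thus $G_\e$ extends
to $S$ as $R_\e B$.

Properties (1) and (2) follow from \eqref{Hbounds} and $G_\e\ge R_\e B$. On
$U_\rho$ the term $B$ can attain a nonzero maximum only in $W$, so (3) follows
from Proposition \ref{curv} and the choice of $m$. Outside $U_\rho$ we know
that $\cL\log G_\e$ is bounded below by a constant times $|\cdot|^2$, and that
$|\cdot|^2\lesssim G_\e$. Together with (3) this gives (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
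Suppose it fails for a sequence $\e_n\to0$. By (2) there are entire curves
$f_n$ of $J_{\e_n}$ with $G_{\e_n}(f_n'(0))>0$. Following Brody \cite{Br}, we
restrict $f_n$ to a large disc, move to the origin a point where the ratio of
$G_{\e_n}(f'_n)$ to the Poincar\'e metric is largest, and rescale. This gives
$J_{\e_n}$-holomorphic maps $h_n$ on discs of radii $r_n\to\infty$ such that
$\lambda_n:=G_{\e_n}(h_n')$ satisfies
\begin{equation}\label{normalised}
\lambda_n(0)=1,\qquad\lambda_n(z)\ \le\ \big(1-|z|^2/r_n^2\big)^{-2}.
\end{equation}

A smooth function touching $\log\lambda_n$ from below at $0$ therefore has
Laplacian at most $O(r_n^{-2})$ there. But $|h_n'(0)|^2\ge1/M$ by (1). So by
(3), for large $n$,
$$
h_n(0)\ \notin\ U_\rho.
$$
By (1) and \eqref{normalised} it follows that on a fixed small disc about $0$
the $h_n$ stay outside $U_{\rho/2}$ and have uniformly bounded derivative.

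Next we bound their areas. For $|z|\le r_n/2$ we have $\lambda_n\le2$, so (4)
gives
\begin{equation}\label{sub}
\Delta\log\lambda_n\ \ge\ c\,|h_n'|^2-2M
\end{equation}
in the sense of \eqref{support}. This also holds in the sense of
distributions. Indeed, if $\psi$ is locally defined and smooth, with
$\Delta\psi$ strictly less than the right hand side, then the upper
semicontinuous function $\log\lambda_n-\psi$ has no finite local maximum. The
same is true after adding any harmonic function, so it is subharmonic. Since
$\log\lambda_n(0)=0$ and $\log\lambda_n\le\log2$, Jensen's formula applied to
\eqref{sub} bounds
$$
\int_{|z|\le r}|h_n'|^2
$$
independently of $n$, for each fixed $r$.

By Gromov compactness a subsequence converges in $C^\infty_{\mathrm{loc}}$,
away from a discrete set of points at which the derivatives blow up. The limit
has locally finite area, so it extends to a $J$-holomorphic map
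$h\colon\C\to S$ by removal of singularities; see \cite{Hu}, or
\cite[Chapter 4]{MS} in the tame case. The origin is not in the discrete set,
so $h'(0)\ne0$ and $h(0)\notin Z$. This contradicts the assumption that every
entire curve of $J$ lies in $Z$.
\end{proof}

\section{Curves of arithmetic genus one}\label{genus1}

We drop the normal crossings assumption. Suppose the component $C$ has
arithmetic genus 1 and $C^2=-1$. The Abel map identifies its smooth locus with
$\Pic^1(C)$, so there is a unique smooth point $q\in C$ with
$$
\O_C(-C)\ \cong\ \O_C(q).
$$
When $C$ is singular Lemma \ref{negative} is not available. Instead we will
put the pole at $q$, which turns out to smooth $C$. Other components of $Z$
may pass through $q$, and the purpose of the twist is to move it off them.

\begin{lemma}\label{moveq}
After the twist at any $p$, with $\e\ne0$ small, the point $q$ is a smooth
point of $Z$.
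\end{lemma}

\begin{proof}
The twist does not change the complex curve $Z$. It tensors $\O_C(C)$ by the
line bundle with transition function $e^{\e/x}$ around $p$. This is the
exponential of $\e$ times the class in $H^1(\O_C)$ of the principal part
$1/x$, which is nonzero because $h^0(\O_C(p))=1$. So $q$ is a nonconstant
holomorphic function of $\e$, and avoids any given finite set for small
$\e\ne0$.
\end{proof}

\begin{lemma}\label{smoothing}
Suppose that $q$ is a smooth point of $Z$. For the pole at $p=q$ in a suitable
chart, $C$ is the central fibre of a divisor $\cE$ near
$C\times\{0\}\subset\cU$ whose other fibres $E_\e$ are smooth elliptic curves.
\end{lemma}

\begin{proof}
By \cite{Gra} there is a contraction $\nu$ of $C$ to a point, defined on a
neighbourhood of $C$. We have $H^1(\O_C(-jC))=0$ for $j\ge1$, so
$R^1\nu_*\O(-2C)=0$ by the theorem on formal functions. Hence the section of
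$\O_C(-C)$ which vanishes at $q$ lifts to a holomorphic function $t$ near $C$.
(This function is familiar from the theory of minimally elliptic singularities
\cite{La}.) Its divisor is the sum of $C$ and a disc transverse to $C$ at $q$.
After rescaling $t$ we can therefore choose the chart $P$ so that $t=xy$.

For $|x|\ge2$ we have $xy_\e=t-\e$. So the equations
$$
t=\e\ \text{ outside }P',\qquad y_\e=0\ \text{ on }P
$$
define a divisor $\cE$ near $C\times\{0\}$ with central fibre $C$. Its fibres
are compact for small $\e$. They are smooth for small $\e\ne0$ because $t$ has
only finitely many critical values on a compact neighbourhood of $C$. Being
flat deformations of $C$, they are connected of genus 1.
\end{proof}

\section{Removing the curves}\label{final}

\begin{proof}[Proof of Theorem \ref{remove}]
Call $(J,Z)$ \emph{admissible} if it satisfies the hypotheses of the Theorem.
We show that for any component $C$ there is an arbitrarily $C^\infty$-small
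perturbation of $J$ which forms an admissible pair with the union of the other
components. After finitely many such steps $Z$ is empty, so there are no
entire curves.

Both of our perturbations preserve the class $K$ and the integrability of $J$
near $Z$. All components $D$ have $K\cdot D\ge1$, while $F\cdot D=0$ for
$D\ne C$. So for $D\ne C$ the inequality \eqref{degree} holds for any
sufficiently small power of any weight, and we need only check it on $C$.
There are three cases.\smallskip

\noindent\emph{Case 1: $K\cdot C\ge2$.} Use the pole at any $p$, with the
weight $R=1$. Since $(K-F)\cdot C\ge1$, Proposition \ref{criterion} shows that
$(J_\e,Z')$ is admissible for small $\e\ne0$.\smallskip

In the remaining cases $K\cdot C=1$ and $C^2<0$. By adjunction either $C$ is a
smooth rational curve with $C^2=-3$, or it has arithmetic genus 1 and
$C^2=-1$.\smallskip

\noindent\emph{Case 2: $K\cdot C=1$ and $C$ is smooth.} Use the pole at any
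$p$, taking $p\ne q$ if $C$ is elliptic. Let $R=Q^b$, where $Q$ is the weight
of Lemma \ref{posweight} and $b>0$ is small. Then
$$
(K-F)\cdot C+\deg_CR\ =\ b\deg_CQ\ >\ 0.
$$
As $R_\e$ has no zeros, $(J_\e,Z')$ is again admissible.\smallskip

\noindent\emph{Case 3: $K\cdot C=1$ and $C$ is singular.} First apply a small
twist. Proposition \ref{criterion} with $F=0$ and $R=1$ shows that
$(J_\e,Z)$ is still admissible. So by Lemma \ref{moveq} we may assume that $q$
is a smooth point of $Z$.

Now use the pole of Lemma \ref{smoothing}, with the weight $R=|s_\cE|^{2b}$ of
Example \ref{divweight} for small $b>0$. This time
$$
(K-F)\cdot C+\deg_CR\ =\ -b\,C^2\ =\ b\ >\ 0.
$$
By Proposition \ref{criterion} every entire curve of $J_\e$ lies in
$Z'\cup E_\e$. Since $E_\e\subset U$ is homologous to $C$, the pair
$(J_\e,Z'\cup E_\e)$ is admissible. Finally $E_\e$ is smooth, so it can be
removed by Case 2.
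\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the union of the rational and elliptic curves on $S$. By Theorem
\ref{GGL} this is a compact curve containing every entire curve. Each
component has $K\cdot C\ge1$ because $K$ is ample. If $K\cdot C=1$ then $C^2$
is odd by adjunction, and
$$
K^2\cdot C^2\ \le\ (K\cdot C)^2\ =\ 1
$$
by the Hodge index theorem. Since $K^2\ge2$ this forces $C^2<0$. Thus
\eqref{star} holds and Theorem \ref{remove} applies.
\end{proof}

\begin{thebibliography}{McQ}

\bibitem[Ah]{Ah} L.~V.~Ahlfors, \emph{An extension of Schwarz's lemma},
Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[Ba]{Ba} V.~Bangert, \emph{Existence of a complex line in tame almost
complex tori}, Duke Math. J. \textbf{94} (1998), 29--40.

\bibitem[Bo]{Bo} F.~A.~Bogomolov, \emph{Families of curves on a surface of
general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.

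\bibitem[Br]{Br} R.~Brody, \emph{Compact manifolds and hyperbolicity},
Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[CG]{CG} J.~Carlson and P.~Griffiths, \emph{A defect relation for
equidimensional holomorphic mappings between algebraic varieties},
Ann. of Math. \textbf{95} (1972), 557--584.

\bibitem[Cat]{Cat} F.~Catanese, \emph{Moduli and classification of irregular
Kaehler manifolds (and algebraic varieties) with Albanese general type
fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[Ca]{Ca} S.~Cattalani, \emph{Ahlfors currents and symplectic
non-hyperbolicity}, arXiv:2504.10790.

\bibitem[CY]{CY} B.-L.~Chen and X.~Yang, \emph{Compact K\"ahler manifolds
homotopic to negatively curved Riemannian manifolds}, arXiv:1609.06918.

\bibitem[EC]{EC} \emph{Entire curves on surfaces of general type}, preprint
(2026), arXiv:2612.24584.

\bibitem[Gra]{Gra} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle
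analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[GR]{GR} H.~Grauert and H.~Reckziegel, \emph{Hermitesche Metriken und
normale Familien holomorpher Abbildungen}, Math. Z. \textbf{89} (1965),
108--125.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Spaces and questions}, Geom. Funct. Anal.,
Special Volume (2000), 118--161.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Ample vector bundles on curves},
Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem[Hu]{Hu} C.~Hummel, \emph{Gromov's compactness theorem for
pseudo-holomorphic curves}, Progr. Math. \textbf{151}, Birkh\"auser, 1997.

\bibitem[KO]{KO} B.~Kruglikov and M.~Overholt, \emph{Pseudoholomorphic
mappings and Kobayashi hyperbolicity}, Differential Geom. Appl. \textbf{11}
(1999), 265--277.

\bibitem[La]{La} H.~B.~Laufer, \emph{On minimally elliptic singularities},
Amer. J. Math. \textbf{99} (1977), 1257--1295.

\bibitem[LP]{LP} J.~Lee and T.~H.~Parker, \emph{A structure theorem for the
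Gromov-Witten invariants of K\"ahler surfaces}, J. Differential Geom.
\textbf{77} (2007), 483--513.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd edition, Amer. Math. Soc., 2012.

\bibitem[McQ]{McQ} M.~McQuillan, \emph{Diophantine approximations and
foliations}, Publ. Math. IH\'ES \textbf{87} (1998), 121--174.

\bibitem[Mo]{Mo} J.-P.~Mohsen, \emph{Construction of negatively curved
complete intersections}, arXiv:1805.10411.

\bibitem[Ng]{Ng} A.~Nguyen, \emph{Entire curves in surface bundles over tori},
arXiv:2611.17783.

\end{thebibliography}
\end{document}
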